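\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand\Z{{\mathbb Z}}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\E{{\mathbb E}}
\newcommand\Hh{{\mathcal H}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\renewcommand\kappa\varkappa
\renewcommand\rho\varrho

\newtheorem{thm}{THEOREM}
\newtheorem{lem}{Lemma}

\begin{document}

\title{\bf A Short Proof of Seiringer's Correlation Estimate at Positive
Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Seiringer's correlation estimate bounds from below the number of close pairs
  of particles in an arbitrary state on Fock space, given its relative entropy
  with respect to an ideal Fermi or Bose gas. We give a short proof, the same
  for both statistics, which consists of introducing three-valued auxiliary
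  variables and expanding one determinant. No localization of entropy is
  needed. The resulting inequality is stronger than the original one, and
  contains the relative entropy to the optimal power $1/2$. As a by-product,
  the error exponent in the high density expansion of the free energy of
  jellium improves from $1/48$ to $1/2$, the value predicted by
  Debye-H\"uckel theory.
\end{abstract}

\section{Introduction}

Particles that repel each other can lower their interaction energy by becoming
correlated. At positive temperature they pay for this with entropy, and to
justify first order perturbation theory one has to compare the gain with the
cost. The difficulty is that both are proportional to the volume. However weak
the interaction, the Gibbs state of a large system need not be close in norm to
that of the ideal gas.

For ground states, correlation estimates were obtained by Bach \cite{bach} and
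by Graf and Solovej \cite{GS}. The problem at positive temperature was solved by
Seiringer in \cite[Thm.~3]{S}, and his method was later used for dilute Bose and
Fermi gases \cite{S2,LS}. It starts by replacing the free Gibbs state with a
quasi-free state whose correlations have finite range. The relative entropy is
then localized to distant balls by means of its monotonicity and
superadditivity, and in each ball Pinsker's inequality is applied to a truncated
pair number. Most of the work goes into controlling the effect of the first
replacement on the relative entropy, which takes detailed bounds on shifted
Fermi and Bose distributions.

In this paper we prove the estimate without any of these steps. By the
variational principle, it is enough to bound the expectation of $e^{-tA}$ in the
ideal gas, where $A$ is quadratic in the particle numbers of disjoint balls. The
elementary inequality
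\begin{equation}\label{cos}
e^{-x^2/6}\leq \tfrac23+\tfrac16 e^{ix}+\tfrac16 e^{-ix}\,,\qquad x\in\R\,,
\end{equation}
bounds $e^{-tA}$ by an average of exponentials of {\it one-body} operators,
whose expectations are determinants. Since the frequencies in (\ref{cos}) are
{\it bounded}, the logarithms of these determinants can be expanded in a disc
that does not depend on the volume. No decay of correlations is used.

The tools are all classical. Inequality (\ref{cos}) is a one-sided version of
the Hubbard-Stratonovich transformation \cite{hub}; its right side is the
three-point quadrature used as an approximation in auxiliary field Monte Carlo
calculations \cite{KDL}. We average over the auxiliary variables by the argument
of Hoeffding and Azuma \cite{hoef,azuma}. The passage from exponential moments
to bounds in terms of relative entropy is standard, see, e.g., \cite{BG}, and
the average over translates of a lattice of balls is taken from \cite{S}. The
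closest relative of our exponential bound that we know of is the concentration
inequality of Pemantle and Peres \cite{PP} for Lipschitz functionals of
determinantal processes. It rests on negative dependence, and so concerns
fermions only. We do not use it.

The main result is Theorem~\ref{main} in Section~\ref{corr}. Its complete proof
is in Section~\ref{proof}, which can be read directly after the statement.
Sections~\ref{jel} and~\ref{jelproof} contain the application to jellium and are
not needed for it.

Throughout, upper signs refer to fermions and lower signs to bosons. The
fugacity $z=e^{\beta\mu}$ lies in $(0,\infty)$ for fermions and in $(0,1)$ for
bosons, and $C_z$ stands for constants that depend only on $z$ and are bounded
on compact subsets of these intervals. In the application to jellium they may
also depend on the number $n$ of spin states.

\section{Jellium}\label{jel}

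Let $\Lambda\subset\R^3$ be a cube of side $L$. On the Fock space over
$L^2(\Lambda;\C^n)$, consider $H=H_0+\alpha W$, where $\alpha>0$, $H_0$ is the
second quantization of $-\Delta$ with Dirichlet boundary conditions, and
\begin{equation}
W=\sum_{i<j}\frac1{|x_i-x_j|}-\rho\sum_i\int_\Lambda\frac{dy}{|x_i-y|}
+\frac{\rho^2}2\int_{\Lambda\times\Lambda}\frac{dx\,dy}{|x-y|}
\end{equation}
is the Coulomb energy in a background of density $\rho$. As in \cite{S}, we take
two facts from Lieb and Narnhofer \cite{LN}: the limit
\begin{equation}
f(\beta,\rho,\alpha)=-\lim_{L\to\infty}\frac1{\beta|\Lambda|}\ln\Tr e^{-\beta H}
\end{equation}
exists, and the mean density in the Gibbs state of $H$ tends to $\rho$.

The corresponding ideal gas is described by
\begin{equation}
\widetilde\gamma_0(x)=\int_{\R^3}\frac{dp}{(2\pi)^3}\,
\frac{e^{ipx}}{z^{-1}e^{\beta p^2}\pm1}\,,\qquad
f_0=\mu\rho\mp\frac n\beta\int_{\R^3}\frac{dp}{(2\pi)^3}
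\ln\big(1\pm ze^{-\beta p^2}\big)\,,
\end{equation}
with $z$ determined by $n\widetilde\gamma_0(0)=\rho$. Thus $z$ is a function of
$\beta\rho^{2/3}$. For bosons, our assumption $z<1$ means that $\rho$ is below
the critical density.

\begin{thm}[High Density Asymptotics]\label{T1}
For both fermions and bosons,
\begin{equation}\label{jeleq}
0\leq f_0\mp\frac{\alpha n}2\int_{\R^3}dx\,
\frac{|\widetilde\gamma_0(x)|^2}{|x|}-f(\beta,\rho,\alpha)
\leq C_z\,\alpha\rho^{4/3}\big(\alpha\rho^{-1/3}\big)^{1/2}\,.
\end{equation}
\end{thm}

Theorems~1 and~2 of \cite{S} give this expansion with the exponent $1/48$ in
place of $1/2$. At fixed $z$, the right side of (\ref{jeleq}) is proportional to
$\beta^{1/2}(\alpha\rho)^{3/2}$. This is the order of the Debye-H\"uckel term,
which is expected to come next in the expansion \cite{MW}. We do not prove that
this term is present.

\section{Correlation Estimate}\label{corr}

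Let $\Hh=L^2(\Lambda;\C^n)$, with $\Lambda$ a cube of side $L$. We write $\tr$
for the trace on $\Hh$ and $\Tr$ for the one on the fermionic or bosonic Fock
space over $\Hh$. Let $\Gamma_0$ be the grand-canonical Gibbs state of the ideal
gas with periodic boundary conditions. It is quasi-free, with one-particle
density matrix
\begin{equation}
\gamma_0=\frac q{1\pm q}\,,\qquad q=ze^{\beta\Delta_{\rm per}}\,.
\end{equation}
Its density $\bar\rho$ is constant, and we put
$N_0=\tr\gamma_0=\bar\rho|\Lambda|$. With $\kappa=2$ for fermions and
$\kappa=(1-z)^{-1}$ for bosons, we have $1+\|\gamma_0\|\leq\kappa$.

Let $\Gamma$ be any density matrix on Fock space. Expectations in $\Gamma$ and
$\Gamma_0$ are denoted by $\langle\,\cdot\,\rangle_\Gamma$ and
$\langle\,\cdot\,\rangle_0$, and the {\it relative entropy} by
\begin{equation}
S=S(\Gamma,\Gamma_0)=\Tr\Gamma(\ln\Gamma-\ln\Gamma_0)\in[0,\infty]\,.
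\end{equation}
Let $\chi_{r,\xi}$ be the projection on $\Hh$ given by the characteristic
function of the open ball with radius $r$ and center $\xi\in\R^3$, and let
$n_{r,\xi}$ be its second quantization. By Wick's rule,
\begin{equation}\label{wick}
\langle n_{r,\xi}(n_{r,\xi}-1)\rangle_0
=(\tr\chi_{r,\xi}\gamma_0)^2\mp\tr(\chi_{r,\xi}\gamma_0)^2\,.
\end{equation}
Let $J_r(x)$ be the volume of the intersection of two balls of radius $r$ whose
centers differ by $x$. The integral of (\ref{wick}) over $\xi$ is then the first
term on the right side of the following inequality.

\begin{thm}[Main Correlation Estimate]\label{main}
Let $\theta=\min\{1,S/N_0\}$. For all $\beta,L,r>0$ and all states $\Gamma$,
\begin{align}\nonumber
\int_{\R^3}d\xi\,\langle n_{r,\xi}(n_{r,\xi}-1)\rangle_\Gamma
&\geq\int_{\Lambda\times\Lambda}dx\,dy\,J_r(x-y)
\Big[\bar\rho^2\mp\sum_\sigma|\gamma_0(x,\sigma;y,\sigma)|^2\Big]\\
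&\quad-C_z\,r^3\bar\rho\,(1+r^3\bar\rho)\,|\Lambda|\,\theta^{1/2}\,.
\label{maineq}
\end{align}
Moreover, for every $d>0$,
\begin{equation}\label{old}
|\Lambda|\,\theta^{1/2}\leq C_z|\Lambda|^{3/4}
\Big[d^3\big(1+\beta d^{-2}\big)S+\beta^{1/2}d^{-1}|\Lambda|\Big]^{1/4}\,.
\end{equation}
\end{thm}

Inserting (\ref{old}) into (\ref{maineq}) gives exactly \cite[Thm.~3]{S}, without
the restriction $2r\leq d\leq L/2$ made there. The power $1/2$ in (\ref{maineq})
cannot be increased. Indeed, for the quasi-free state with one-particle density
matrix $(1-\eps)\gamma_0$, the pair number is $(1-\eps)^2$ times that of
$\Gamma_0$, while $S=O(\eps^2)$.

Both theorems will be deduced from one lemma.

\begin{lem}\label{key}
Let $\chi_1,\dots,\chi_M$ be mutually orthogonal projections on $\Hh$, with
second quantizations $n_j$. Put $m_j=\tr\chi_j\gamma_0$, $\nu_j=n_j-m_j$, and
\begin{equation}
A=\sum_{j=1}^M\big(\nu_j^2+b_j\nu_j\big)\,,\qquad b_j\in\R\,.
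\end{equation}
Suppose that $m_j\leq m$ and $|b_j|\leq b$ for all $j$, where $b\geq1$. Then,
with $c=(1536\,\kappa^2)^{-1}$, for all states $\Gamma$ and all $0<t\leq c/b$,
\begin{equation}\label{keyeq}
\langle A\rangle_\Gamma\geq\langle A\rangle_0-\frac St-C_z\,t\,(m+b^2)N_0\,.
\end{equation}
\end{lem}

We shall always take for $\chi_j$ the finitely many non-zero $\chi_{r,\xi}$ with
$\xi\in a+2r\Z^3$, for some $a\in[0,2r)^3$. These balls are disjoint, we can take
$m=4\pi r^3\bar\rho/3$, and integrals over $\xi$ are recovered from
\begin{equation}\label{avg}
\int_{\R^3}d\xi\,F(\xi)=\int_{[0,2r)^3}da\sum_{\xi\in a+2r\Z^3}F(\xi)\,.
\end{equation}

\section{Proof of Theorem~\ref{T1}}\label{jelproof}

We follow the plan of \cite[Sect.~4]{S}, with two changes: the background is
kept together with the pair interaction, and the relative entropy is used to
absorb an error term. By scaling we may assume that $\rho=1$, so that $\beta$ is
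a continuous function of $z$.

\subsection{Lower Bound}

Let $\Gamma$ be the Gibbs state of $H$, and $N$ the number operator. The
periodic kinetic energy form extends the Dirichlet one, and therefore
\begin{equation}\label{ident}
-\beta^{-1}\ln\Tr e^{-\beta H}=\mu\langle N\rangle_\Gamma
\mp\beta^{-1}\tr\ln(1\pm q)+\beta^{-1}S+\alpha\langle W\rangle_\Gamma\,.
\end{equation}
As $L\to\infty$, both $\langle N\rangle_\Gamma/|\Lambda|$ and $\bar\rho$ tend to
$1$, and the first two terms on the right add up to $|\Lambda|f_0+o(|\Lambda|)$.
From now on $L$ is large.

Let $v_{r,\xi}=\int_\Lambda\chi_{r,\xi}\leq4\pi r^3/3$. The formula
$|x|^{-1}=\pi^{-1}\int_0^\infty dr\,r^{-5}J_r(x)$ of Fefferman and de la Llave
\cite{FL} gives
\begin{equation}\label{dec}
W=\frac1{2\pi}\int_0^\infty\frac{dr}{r^5}\,W_r\,,\qquad
W_r=\int_{\R^3}d\xi\,\big[(n_{r,\xi}-v_{r,\xi})^2-n_{r,\xi}\big]\,.
\end{equation}
The last integrand is at least $-\min\{1,2v_{r,\xi}\}\,n_{r,\xi}$. Also
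$\tr(\chi_{r,\xi}\gamma_0)^2\leq\min\{\kappa,\bar\rho v_{r,\xi}\}\,
\bar\rho v_{r,\xi}$. Hence, with $X_r=\int d\xi\,\tr(\chi_{r,\xi}\gamma_0)^2$,
\begin{equation}\label{triv}
0\leq X_r\leq C_z\min\{r^3,r^6\}|\Lambda|\,,\qquad
\langle W_r\rangle_\Gamma\geq\mp X_r-C_z\min\{r^3,r^6\}|\Lambda|\,.
\end{equation}

Summed over $\xi\in a+2r\Z^3$, the same integrand equals $A$ plus a constant,
with coefficients $b_\xi=2(\bar\rho-1)v_{r,\xi}-1$. For $r\leq\alpha^{-1/2}$ and
large $L$ we can thus take $b=2$. Since $\langle W_r\rangle_0\geq\mp X_r$ by
(\ref{wick}), Lemma~\ref{key} and (\ref{avg}) yield
\begin{equation}\label{mid}
\langle W_r\rangle_\Gamma\geq\mp X_r
-8r^3\Big[\frac St+C_z\,t\,(1+r^3)|\Lambda|\Big]\,,\qquad 0<t\leq c/2\,.
\end{equation}

Suppose first that $\alpha\leq1$ and $4\beta\alpha^{3/4}\leq c/2$. For
$\alpha^{1/4}\leq r\leq\alpha^{-1/2}$ we use (\ref{mid}) with
$t=4\beta\alpha^{3/4}(1+r^3)^{-1/2}$, and for all other $r$ we use (\ref{triv}).
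The integral of $r^{-2}(1+r^3)^{1/2}$ over the first range is at most
$3\alpha^{-1/4}$, so
\begin{equation}\label{Wlow}
\langle W\rangle_\Gamma\geq\mp\frac1{2\pi}\int_0^\infty\frac{dr}{r^5}\,X_r
-\frac{3S}{\pi\alpha\beta}-C_z\alpha^{1/2}|\Lambda|\,.
\end{equation}
The remaining values of $\alpha$ satisfy $1\leq C_z\alpha^{1/2}$, and for them
(\ref{Wlow}) follows from (\ref{triv}) alone.

When (\ref{Wlow}) is inserted into (\ref{ident}), the total coefficient of $S$ is
positive, and this term can be dropped. By convergence of Riemann sums,
$X_r/|\Lambda|\to n\int J_r|\widetilde\gamma_0|^2$ for each $r$. By (\ref{triv})
and dominated convergence, the first term on the right of (\ref{Wlow}), divided
by $|\Lambda|$, tends to $\mp\frac n2\int dx\,|\widetilde\gamma_0(x)|^2/|x|$. This
proves the second inequality in (\ref{jeleq}).

\subsection{Upper Bound}

Here the argument is that of \cite[Sect.~4.4]{S}, which we recall. Let
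$\gamma_\infty$ be convolution with $\widetilde\gamma_0$ on $L^2(\R^3;\C^n)$, and
let $g(x)=\min\{1,L^{1/2}\,{\rm dist}(x,\Lambda^c)\}$. Consider the quasi-free
state with one-particle density matrix $g\gamma_\infty g$. Its entropy is
$\tr h(g\gamma_\infty g)$, where $h(u)=-u\ln u\mp(1\mp u)\ln(1\mp u)$. As $h$ is
concave, $h(0)=0$ and $0\leq g\leq1$, Jensen's inequality in an eigenbasis of
$g\gamma_\infty g$ bounds this from below by $\tr g\,h(\gamma_\infty)g$, which is
$\int g^2$ times the entropy density of the ideal gas. The kinetic energy is
$\int g^2$ times the kinetic energy density of the ideal gas, plus
$\int|\nabla g|^2=O(L^{5/2})$.

The net charge density $g^2-1$ in $\Lambda$ is supported in a volume
$O(L^{3/2})$, so its Coulomb energy is $O(L^{5/2})$ by the
Hardy-Littlewood-Sobolev inequality. The rest of the expectation of $W$ is the
exchange term
$\mp\frac n2\int dx\,dy\,g(x)^2g(y)^2|\widetilde\gamma_0(x-y)|^2/|x-y|$. We divide
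by $|\Lambda|$ and let $L\to\infty$. The variational principle then gives the
first inequality in (\ref{jeleq}). \qed

\section{Proof of Theorem~\ref{main}}\label{proof}

We prove Lemma~\ref{key} in the first three subsections, and deduce the theorem
in the last.

\subsection{Auxiliary Variables}

For bounded self-adjoint $B$, the Gibbs variational principle and the
Golden-Thompson inequality \cite{gold,thom} give, in this order,
$\langle B\rangle_\Gamma+S\geq-\ln\Tr e^{\ln\Gamma_0-B}
\geq-\ln\langle e^{-B}\rangle_0$. Since $A$ is bounded below, we can take
$B=\min\{tA,k\}$ and let $k\to\infty$. It therefore suffices to show that
\begin{equation}\label{goal}
\ln\langle e^{-tA}\rangle_0\leq-t\langle A\rangle_0+C_z\,t^2(m+b^2)N_0\,.
\end{equation}

To prove (\ref{cos}), note that $x^2/6+\ln[(2+\cos x)/3]$ is even, vanishes at
$0$, and has the non-negative second derivative
$(1-\cos x)^2/[3(2+\cos x)^2]$. Now let $s_1,\dots,s_M$ be independent random
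variables, equal to $-1,0,1$ with probabilities $\frac16,\frac23,\frac16$. With
$\eps=\sqrt{6t}$, (\ref{cos}) says that
$e^{-t\nu_j^2}\leq\E\,e^{i\eps s_j\nu_j}$. The $\nu_j$ commute, so these
inequalities can be multiplied, and we obtain
\begin{equation}\label{HS}
\langle e^{-tA}\rangle_0\leq\E\,|Z_s(\eps)|\,,
\end{equation}
where
\begin{equation}
Z_s(\zeta)=\Big\langle\exp\sum_jw_j\nu_j\Big\rangle_0\,,\qquad
w_j=i\zeta s_j-\tfrac16\zeta^2b_j\,.
\end{equation}

\subsection{Expansion of the Determinant}

Fix $s$, and let $\zeta\in\C$ with $|\zeta|\leq R=(8\kappa\sqrt b)^{-1}$. The
operator $w=\sum_jw_j\chi_j$ has norm at most $1/(4\kappa)$, so
$\|e^w-1\|\leq1/(2\kappa)$. Hence $K=\gamma_0(e^w-1)$ has norm $\|K\|\leq1/2$ and
trace norm $\|K\|_1\leq N_0/2$.

Recall that the trace of $\bigoplus_kT^{\otimes k}$ over Fock space is
$\det(1\pm T)^{\pm1}$ for trace class $T$, provided $\|T\|<1$ in the case of
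bosons. In that case $\|qe^w\|\leq z(1+(1-z)/2)<1$. For either statistics,
therefore,
\begin{equation}
\Big\langle\exp\sum_jw_jn_j\Big\rangle_0
=\left[\frac{\det(1\pm qe^w)}{\det(1\pm q)}\right]^{\pm1}=\det(1\pm K)^{\pm1}\,,
\end{equation}
the expectation being absolutely convergent. It follows that $Z_s=e^\psi$, where
\begin{equation}
\psi(\zeta)=\pm\tr\ln(1\pm K)-\tr\gamma_0w\,.
\end{equation}
The power series of the logarithm shows that $\psi$ is analytic, with
$\psi(0)=0$ and $|\psi|\leq2\|K\|_1+N_0\leq2N_0$. By Cauchy's estimate, its
Taylor coefficients satisfy $|\psi_k|\leq2N_0R^{-k}$.

The first coefficients can be read off from the definition of $Z_s$. Since
$\langle\nu_j\rangle_0=0$, we have $\psi_1=0$ and $\psi_2=-Q(s)/2$, where
\begin{equation}
Q(s)=\sum_{j,k}G_{jk}s_js_k\,,\qquad G_{jk}=\langle\nu_j\nu_k\rangle_0\,.
\end{equation}
Moreover ${\rm Re}\,\psi_3=0$, because $Z_s(-\zeta)=\overline{Z_s(\zeta)}$ for
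real $\zeta$. Our assumption $t\leq c/b$ means that $\eps\leq R/2$. Summing the
terms with $k\geq4$, we conclude that
\begin{equation}\label{taylor}
\ln|Z_s(\eps)|\leq-\tfrac12\eps^2Q(s)+4N_0(\eps/R)^4
\leq-3t\,Q(s)+C_z\,t^2b^2N_0\,.
\end{equation}

\subsection{Average over the Auxiliary Variables}

By Wick's rule, $G_{jk}=m_j\delta_{jk}\mp\tr\chi_j\gamma_0\chi_k\gamma_0$. The
last trace is non-negative, and $\sum_k\chi_k\leq1$, so
\begin{equation}
\sum_k|G_{jk}|\leq m_j+\tr\chi_j\gamma_0^2\leq\kappa m_j\,.
\end{equation}
Since $\langle A\rangle_0=\sum_jG_{jj}$, we can write
\begin{equation}
3Q(s)=\langle A\rangle_0+\sum_jD_j\,,\qquad
D_j=(3s_j^2-1)G_{jj}+6s_j\sum_{k<j}G_{jk}s_k\,.
\end{equation}
Here $D_j$ depends only on $s_1,\dots,s_j$, its average over $s_j$ is zero, and
$|D_j|\leq6\kappa m_j$. By convexity of the exponential, the average of
$e^{-tD_j}$ over $s_j$ is at most
$\cosh(6\kappa tm_j)\leq\exp(18\kappa^2t^2m_j^2)$. We average over
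$s_M,\dots,s_1$ in turn and use $\sum_jm_j^2\leq mN_0$. This gives
\begin{equation}\label{azuma}
\ln\E\,e^{-3tQ(s)}\leq-t\langle A\rangle_0+18\kappa^2t^2mN_0\,.
\end{equation}
Together, (\ref{HS}), (\ref{taylor}) and (\ref{azuma}) prove (\ref{goal}), and
hence Lemma~\ref{key}. \qed

\subsection{Conclusion of the Proof}

Fix $a$ and consider the balls centered at $a+2r\Z^3$, with
$m=4\pi r^3\bar\rho/3$. The operator $P=\sum_jn_j(n_j-1)$ differs from $A$ by a
constant if $b_j=2m_j-1$. We take $b=1+2m$, so that $m\leq b^2$, and claim that
\begin{equation}\label{P}
\langle P\rangle_\Gamma\geq\langle P\rangle_0-C_z\,b\,N_0\,\theta^{1/2}\,.
\end{equation}
If $S\leq N_0$, this is (\ref{keyeq}) with $t=c\,\theta^{1/2}/b$ (or $t\to0$ if
$S=0$). If $S>N_0$, it holds because $P\geq0$ and, by (\ref{wick}),
$\langle P\rangle_0\leq2\sum_jm_j^2\leq bN_0$. Integrating (\ref{P}) over
$a\in[0,2r)^3$ as in (\ref{avg}) gives (\ref{maineq}).

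It remains to check (\ref{old}). From $\gamma_0\geq q/(1+z)$ and Poisson
summation,
\begin{equation}
\bar\rho\geq\frac z{1+z}\,\frac1{|\Lambda|}\sum_{p\in\frac{2\pi}L\Z^3}
e^{-\beta p^2}\geq\frac z{1+z}\,(4\pi\beta)^{-3/2}\,.
\end{equation}
For $d\geq\beta^{1/2}$ this implies $\theta\leq C_zd^3S/|\Lambda|$, while for
$d<\beta^{1/2}$ we have $\theta\leq1\leq\beta^{1/2}d^{-1}$. As
$\theta^{1/2}\leq\theta^{1/4}$, (\ref{old}) follows in both cases. \qed

\end{document}
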